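\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\one{\mathbf 1}
\newcommand\ep{\epsilon}
\newcommand\ul{\underline}

\begin{document}

\title[Sharp conditions for invasion]{A weak competitor with nonlocal diffusion and free boundaries: sharp conditions for invasion and for one-sided invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Lotka-Volterra system with nonlocal diffusion in which a weak competitor, living between two free boundaries, meets a stronger species whose initial density has compact support. Du, Ni and Shi gave sufficient conditions, for compactly supported kernels, under which the weak competitor can invade through both fronts or through only one. We find necessary and sufficient conditions for both phenomena. The kernel $J_1$ of the invader may have any tail, and that of the stronger species satisfies a standard thin-tail hypothesis. Invasion is possible exactly when the invader is the faster spreader, or the two speeds are equal and an explicit inequality holds. Given this, one-sided invasion is possible exactly when $\int_0^\infty xJ_1\,dx<\infty$, except at the borderline value of the competition coefficient, where the condition is $\int_1^\infty x\ln x\,J_1\,dx<\infty$. One-sided invasion at full speed is possible exactly when $\int_0^\infty x^2J_1\,dx<\infty$. The gap between these conditions is filled by fronts that stay within a bounded distance of the Bramson position of the stronger species.
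\end{abstract}

\maketitle

\section{Introduction}

Write $\cL_iw:=d_i(J_i*w-w)$ and $K(s):=\int_s^\infty J_1(y)dy$. This paper concerns the competition model
\begin{equation}\label{P}
\begin{cases}
u_t=\cL_1u+u(1-u-kv), & t>0,\ g(t)<x<h(t),\\
v_t=\cL_2v+\gamma v(1-v-bu), & t>0,\ x\in\R,\\
u(t,x)=0, & t>0,\ x\notin(g(t),h(t)),\\[1mm]
h'(t)=\mu\int_{g(t)}^{h(t)}u(t,x)K(h(t)-x)dx, & t>0,\\[1mm]
g'(t)=-\mu\int_{g(t)}^{h(t)}u(t,x)K(x-g(t))dx, & t>0,\\[1mm]
(u,v,g,h)|_{t=0}=(u_0,v_0,g_0,h_0),
\end{cases}
\end{equation}
for an invader $u$ and a native species $v$. The constants $d_1,d_2,k,b,\gamma,\mu$ are positive ($b$ is called $h$ in \cite{DNS1,DNS2}), and the kernels satisfy
\smallskip

\noindent{\bf (J):} $J_i$ is continuous, bounded, even and nonnegative, $J_i(0)>0$ and $\int_\R J_i=1$.
\smallskip

\noindent The function $u_0\in C(\R)$ is positive in $(g_0,h_0)$ and zero elsewhere. As in the construction of one-sided invasion in \cite{DNS2}, the bounded interval $(g_0,h_0)$ is chosen together with $u_0$ and need not be centred at the origin. The function $v_0\ge0$ is continuous, bounded and not identically zero. Problem \eqref{P} has a unique global solution \cite{CLW}, and the monotone functions $g,h$ have limits $g_\infty,h_\infty$. We speak of {\bf vanishing}, {\bf one-sided invasion} or {\bf two-sided invasion} according as none, one or both of these limits are infinite.

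To describe how each species spreads on its own, set
\[
H_i(\lambda):=d_i\Big(\int_\R J_i(x)e^{\lambda x}dx-1\Big),\quad
C_1:=\inf_{\lambda>0}\frac{H_1(\lambda)+1}{\lambda},\quad
C_2:=\inf_{\lambda>0}\frac{H_2(\lambda)+\gamma}{\lambda},
\]
where the value $\infty$ is allowed. If $u\equiv0$ and $v_0$ has compact support, then $v$ spreads with speed $C_2$ \cite{W}. For the invader the following is known.
\medskip

\noindent{\bf Proposition A} (\cite{CDLL,DLZ}; for the convergence of $u$, see \cite[Section 2]{LW} and \cite{LLW}){\bf .} {\it There are $l>0$ and $c_1=c_1(\mu)\in(0,\infty]$ such that, if $v\equiv0$ and $h_0-g_0\ge2l$, then $h(t)/t$ and $-g(t)/t$ tend to $c_1$, and $u\to1$ uniformly in $|x|\le c't$ for every $c'<c_1$. The speed $c_1$ is finite if and only if
\begin{equation}\label{J1}
\int_0^\infty xJ_1(x)dx=\int_0^\infty K(s)ds<\infty .
\end{equation}
In that case $c_1(\mu)<C_1=\lim_{\mu\to\infty}c_1(\mu)$, and there is a strictly decreasing semi-wave $\phi\in C^1((-\infty,0])$, extended by zero to $\R$, with
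\begin{equation}\label{sw}
c_1\phi'+\cL_1\phi+\phi(1-\phi)=0\ \mbox{ in }(-\infty,0),\quad \phi(-\infty)=1,\quad\phi(0)=0,
\end{equation}
and $c_1=\mu\int_0^\infty\phi(-s)K(s)ds$.}
\medskip

Du, Ni and Shi proved in \cite{DNS1} that one-sided invasion is impossible when $k<1$. In \cite{DNS2} they turned to a weak competitor and obtained the following result.
\medskip

\noindent{\bf Theorem B} (\cite[Theorems 1.2, 1.4 and 1.5]{DNS2}){\bf .} {\it Let $k\ge1>b$.
\begin{itemize}
\item[(i)] If $d_1=d_2$, $J_1=J_2$, $\gamma=1$ and $C_2<\infty$, then vanishing always occurs.
\item[(ii)] If $v_0$, $J_1$, $J_2$ have compact support and $c_1>C_2$, then two-sided invasion occurs for some $u_0$.
\item[(iii)] If, in addition to the hypotheses of {\rm(ii)}, $k(1-b)>1$, then one-sided invasion occurs for some $u_0$.
\end{itemize}}
\medskip

A related escape of the weaker species, for local diffusion with a free boundary for each species, was found by Du and Wu \cite{DW}. We know of no later improvement of Theorem B. Our aim is to replace its hypotheses by conditions that are necessary and sufficient.

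{\it Throughout the paper we assume that {\bf(J)} holds, $k\ge1>b$, $v_0$ has compact support, and}
\smallskip

\noindent{\bf (J$_*$):} the infimum defining $C_2$ is attained at a point $\lambda_*>0$ near which $H_2$ is finite.
\smallskip

\noindent This holds, for example, when $J_2$ is compactly supported, Gaussian or of Laplace type. Nothing is assumed about the tail of $J_1$.

The strictly convex function
\[
E(\lambda):=H_2(\lambda)+\gamma(1-b)-C_2\lambda
\]
satisfies $E(0)>0>E(\lambda_*)$. Let $\lambda_0$ be its unique zero in $(0,\lambda_*)$ and put $\theta:=\frac23\lambda_0$. The invasion condition is
\smallskip

\noindent{\bf (I):} either $c_1>C_2$, or $c_1=C_2$ and $H_1(\theta)<1+C_2\theta$.

\begin{theorem}\label{th1}
If {\bf(I)} holds, then there exists $u_0$ for which $h(t)/t$ and $-g(t)/t$ tend to $c_1$. If {\bf(I)} fails, then for every $u_0$ we have $h_\infty-g_\infty<\infty$, $u\to0$ uniformly and $v\to1$ locally uniformly as $t\to\infty$.
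\end{theorem}

\begin{theorem}\label{th2}
{\rm(i)} There exists $u_0$ with $h_\infty=\infty$ and $g_\infty>-\infty$ if and only if {\bf(I)} holds and
\begin{equation}\label{moment}
\int_0^\infty xJ_1(x)dx<\infty\ \mbox{ when }k>1,\qquad
\int_1^\infty x\ln x\,J_1(x)dx<\infty\ \mbox{ when }k=1 .
\end{equation}

{\rm(ii)} There exists $u_0$ with $h(t)/t\to c_1$ and $g_\infty>-\infty$ if and only if {\bf(I)} holds and $\int_0^\infty x^2J_1(x)dx<\infty$.
\end{theorem}

In particular, the restriction $k(1-b)>1$ in Theorem B can be dropped. Together with \cite{DNS1}, Theorem \ref{th2} decides the possibility of one-sided invasion for all $k>0$ and $b<1$. The difference between its two parts is explained by the next result, in which
\[
m(t):=C_2t-\frac3{2\lambda_*}\ln(1+t)
\]
is the Bramson position of $v$.

\begin{theorem}\label{th3}
Suppose $C_2<c_1<\infty$. For every $u_0$, the front $h$ is of exactly one of the following types:
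\[
\mbox{{\bf slow:} } h(t)=o(t);\qquad \mbox{{\bf locked:} } h(t)=m(t)+O(1);\qquad \mbox{{\bf fast:} } h(t)/t\to c_1 .
\]
Each type occurs for some $u_0$. The same is true of $-g$.
\end{theorem}

For instance, let $J_1(x)$ be comparable to $|x|^{-p}$ at infinity and let $\mu$ be large. Then one-sided invasion is impossible for $p\le2$. It occurs for $2<p\le3$, but only with a locked front. For $p>3$ it also occurs with a fast front.

We may also fix the initial data and vary $\mu$.

\begin{corollary}\label{cor}
Assume \eqref{J1} and fix $(u_0,v_0)$. There is $\mu_*\in(0,\infty]$ such that vanishing occurs exactly when $\mu<\mu_*$. Moreover, $\mu_*<\infty$ if and only if $C_1>C_2$.
\end{corollary}

The existence of a threshold $\mu_*$ is due to \cite[Theorem 1.1(iv)]{DNS2}. That statement counts $\mu=\mu_*$ as a case of vanishing. Under our assumptions the endpoint belongs to invasion instead.

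\begin{remark}\rm
(i) Both alternatives occur when $c_1=C_2$. Let $J_1$ have compact support and $C_1>C_2$, and choose $\mu$ with $c_1=C_2$. Then {\bf(I)} holds if $b$ is close to $1$, and for fixed $b$ it fails if $d_1$ is large.

(ii) The number $\theta$ has a simple heuristic meaning. If $h(t)=C_2t+O(1)$, then $v$ has size $t^{-3/2}$ at $h(t)$ and grows like $e^{\lambda_0(h(t)-x)}$ behind it. So $u$ occupies a band of width $\theta^{-1}\ln t$. Condition {\bf(I)} says that the resulting loss of speed of $h$ is integrable in time.

(iii) We do not treat $b\ge1$, or kernels $J_2$ that violate {\bf(J$_*$)}.
\end{remark}

Several ideas in the proofs come from earlier work. The logarithmic delay is due to Bramson \cite{B}, and was proved for nonlocal diffusion by Graham \cite{G}. Our barriers for $v$ adapt the moving Dirichlet boundary method of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}. That a species can be pulled by its tail ahead of a competitor is known from Girardin and Lam \cite{GL}. Lam and Wu \cite{LamWu} obtained the delay $\frac3{2\lambda_0}\ln t$ for a scalar equation with local diffusion and a prescribed moving environment; here the motion of the environment is itself unknown. We perturb semi-waves in the spirit of \cite{DLZ,DN}, and we control slow fronts by localising Volterra's classical Lyapunov function.

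Section 2 contains the basic estimates. Section 3 proves Theorem \ref{th3}, Corollary \ref{cor}, and Theorem \ref{th1} for $c_1\ne C_2$. Section 4 deals with equal speeds, and Section 5 proves Theorem \ref{th2}. The comparison principles are collected in Section 6.

\section{Some basic estimates}

From now on $c:=C_2$, $a_*:=3/(2\lambda_*)$, $f(s):=s(1-s)$ and $M:=\max\{1,\sup u_0,\sup v_0\}$. The letter $C$ denotes a generic constant, and constants introduced in a proof are local to it. Differential inequalities for Lipschitz functions are meant almost everywhere. Every statement about $h$ has a mirror image for $g$. We have $v>0$ for $t>0$, $u>0$ in $(g,h)$, and
\begin{equation}\label{bounds}
u,v\le M,\qquad u\le1+Me^{-t},\qquad v\le1+Me^{-\gamma t},\qquad\limsup_{t\to\infty}h(t)/t\le c_1 .
\end{equation}

\begin{lemma}\label{cone}
There is $\sigma\in(0,c/2)$ with the following property. Suppose $v(t_0,\cdot)\ge\varphi(\cdot-x_0)$, where $\varphi\ge0$ is continuous and $\varphi\not\equiv0$. For each $\ep>0$ there is $\tau$, depending on $\ep,\varphi,M$ but not on $t_0,x_0,\mu$, such that
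\[
u\le\ep,\quad v\ge1-\ep\qquad\mbox{for }t\ge t_0+\tau,\ |x-x_0|\le2\sigma(t-t_0).
\]
In particular, $\sup_{|x|\le2\sigma t}(u+|v-1|)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{bounds}, there is $\tau_0=\tau_0(M)$ such that $v_t\ge\cL_2v+\gamma v(\frac{1-b}2-v)$ for $t\ge t_0+\tau_0$. Also $v(t_0+\tau_0,\cdot)\ge e^{-C\tau_0}\varphi(\cdot-x_0)$. Let $4\sigma$ be the spreading speed of this logistic equation. Then $v\ge\delta:=(1-b)/4$ for $|x-x_0|\le3\sigma(t-t_0)$ once $t-t_0$ is large.

Since $k\ge1>b$, the solution of the kinetic system starting from $(M,\delta)$ tends to $(0,1)$. So it is within $\ep/2$ of that point at some time $\tau_1$. The solutions of the system on the whole line with data $(M,\delta\min\{1,(R-|x|)_+\})$ converge monotonically to this kinetic solution as $R\to\infty$. For large $R$, comparison therefore gives $u(t,x)\le\ep$ and $v(t,x)\ge1-\ep$ whenever $v(t-\tau_1,\cdot)\ge\delta$ on $[x-R,x+R]$.
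\end{proof}

For sharper bounds on $v$, let $\nu(ds):=d_2J_2(s)e^{\lambda_*s}ds$. By {\bf(J$_*$)} we have $c\lambda_*=H_2(\lambda_*)+\gamma$ and $c=H_2'(\lambda_*)=\int s\,\nu(ds)$. Hence, if $w=e^{-\lambda_*(x-ct)}P(t,z)$ with $z=x-ct+\ell(t)$, then
\begin{equation}\label{conj}
\begin{gathered}
w_t-\cL_2w-\gamma w=e^{-\lambda_*(x-ct)}(P_t+\ell'P_z-\cA P),\\
\cA P(z):=\int_\R[P(z-s)-P(z)+sP_z(z)]\,\nu(ds).
\end{gathered}
\end{equation}
Fix $\ep_*\in(0,\lambda_*/2)$ with $H_2(\lambda_*+2\ep_*)<\infty$.

\begin{lemma}\label{barrier}
There are $\alpha,A,T_0>0$ and locally Lipschitz functions $P^\pm(t,z)$ such that, for $t\ge T_0$:
\begin{itemize}
\item[(a)] $\pm(P^\pm_t-\cA P^\pm)\ge\frac{a_*}t|P_z^\pm|+\alpha t^{-3/2}e^{-\ep_*z}$ for $z\ge0$;
\item[(b)] $P^-\le0$ and $|P^+_t-\cA P^+|\le\frac{\gamma b}2P^+$ for $z\le0$;
\item[(c)] $t^{3/2}P^\pm\le C(1+z_+)$ and $t^{3/2}P^+\ge e^{-\ep_*z_+}$ for all $z$;
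\item[(d)] $P^-(t,\cdot)_+$ has compact support, and $t^{3/2}P^-\to z-A+e^{-\ep_*z}$ locally uniformly in $z\ge0$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D:=\frac12\int s^2\nu(ds)$, $\xi:=z/\sqrt{Dt}$ and
\[
p^\pm(t,z):=t^{-3/2}z\big[(1\mp Nt^{-1/4})e^{-\xi^2/4}\pm t^{-1/4}e^{-\xi}\big].
\]
A direct calculation gives
\[
\pm(p^\pm_t-Dp^\pm_{zz})=\sqrt D\,t^{-9/4}\Big[\Big(2-\frac{11}4\xi+\frac12\xi^2\Big)e^{-\xi}+\frac N4\xi e^{-\xi^2/4}\Big].
\]
Fix $N$ so large that the bracket is at least $\kappa(1+\xi^2)e^{-\xi}$ for $\xi\ge-\xi_0$, with some $\kappa,\xi_0>0$. For $j\le3$ and all $z$ we have $|\partial_z^jp^\pm|\le Ct^{-1-j/2}(1+|\xi|)e^{-\xi}$. Since $\int e^{2\ep_*|s|}\nu(ds)<\infty$, Taylor's formula gives, for large $t$,
\[
|\cA p^\pm-Dp^\pm_{zz}|+t^{-1}|p_z^\pm|\le Ct^{-5/2}(1+|\xi|)e^{-\xi}.
\]
Thus $\pm(p^\pm_t-\cA p^\pm)\ge\frac{a_*}t|p_z^\pm|$ for $\xi\ge-\xi_0$ and large $t$.

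Next let $w:=t^{-3/2}e^{-\ep_*z}$. Then $\cA w=3\alpha w$, where $3\alpha:=\int(e^{\ep_*s}-1-\ep_*s)\nu(ds)>0$. Define
\[
\hat P^\pm(t,z):=p^\pm(t,z\pm A)\mp w(t,z),\qquad P^\pm(t,z):=\hat P^\pm(t,\max\{z,-R\}),
\]
where $R$, $A$ and $T_0$ are chosen large in this order. The functions $\hat P^\pm$ satisfy (a) with $2\alpha$ in place of $\alpha$. The bound on $p_z^\pm$ gives $|P^\pm-\hat P^\pm|\le Cw\one_{\{z<-R\}}$, with $C$ independent of $R$ and $A$ once $T_0$ is large. So for $z\ge0$,
\[
|\cA(P^\pm-\hat P^\pm)|\le Cw\int_R^\infty e^{\ep_*s}\nu(ds)\le\alpha w,
\]
which proves (a).

For $z\le0$ we have $\pm t^{3/2}P^\pm\ge A/2$ and $P^+_t=O(t^{-5/2})$. The Lipschitz constant of $t^{3/2}P^+(t,\cdot)$ is bounded independently of $A$, hence so is $t^{3/2}|\cA P^+|$. This gives (b).

For $z\ge0$ we have $t^{3/2}p^+(t,z+A)\ge2e^{-\ep_*z}$: use the first term of $p^+$ when $z+A\le\sqrt{Dt}$ and the second otherwise. This gives the lower bound in (c). The remaining assertions follow from the formulas.
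\end{proof}

\begin{lemma}\label{upper}
With $z=x-m(t)$, we have $v(t,x)\le C(1+z_+)e^{-\lambda_*z}$ for all $t\ge0$ and $x\in\R$, where $C$ is independent of $u_0$ and $\mu$.
\end{lemma}

\begin{proof}
For $t\le T_0$, comparison with an exponential gives $v\le C\min\{1,e^{-(\lambda_*+\ep_*)x}\}$. By Lemma \ref{barrier}(c), a large multiple of $e^{-\lambda_*(x-ct)}P^+(t,z)=(1+t)^{3/2}e^{-\lambda_*z}P^+(t,z)$ dominates $v$ at $t=T_0$ and in $\{t\ge T_0,\ z\le0\}$. By (a) and \eqref{conj}, it is an upper solution in $\{z>0\}$. The upper bound in (c) completes the proof.
\end{proof}

The next lemma turns an upper bound for $h$ into a lower bound for $v$.

\begin{lemma}\label{lower}
Fix a solution of \eqref{P}. There is $T_1$ such that, for all $T\ge T_1$ and $R\ge0$, some $\delta>0$ has the following property. Let $\ell\in C^1([T,\infty))$ satisfy $\ell(T)=0$ and $0\le\ell'\le a_*/t$, and put
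\begin{equation}\label{G}
G(t):=\frac1{\lambda_0}\Big(\frac32\ln\frac tT-\lambda_*\ell(t)\Big).
\end{equation}
If $h(t)\le ct-\ell(t)+R$ on an interval $[T,T']$, then
\[
v(t,x)\ge\delta\quad\mbox{for }t\in[T,T'],\ 0\le x\le ct-\ell(t)-G(t).
\]
\end{lemma}

\begin{proof}
Put $z:=x-ct+\ell-R$, $y:=z+R+G$ and $\eta(t):=e^{-\lambda_0G}=(T/t)^{3/2}e^{\lambda_*\ell}$. Note that $G'\ge0$ and $t^{-3/2}\le\eta\le1$.

{\bf Step 1.} A bound ahead of $h$.

Let $\ul v_1:=\delta_1e^{-\lambda_*(z-\ell)}P^-(t,z)_+$. Where $\ul v_1>0$ we have $z>0$, so $u=0$. Moreover, for small $\delta_1$,
\[
\gamma\ul v_1P^-\le C\delta_1t^{-3/2}(1+z)^2e^{-\lambda_*z}\le\alpha t^{-3/2}e^{-\ep_*z}.
\]
By \eqref{conj} and Lemma \ref{barrier}, $\ul v_1$ is a lower solution, and it lies below $v$ at $t=T$ if $\delta_1$ is small. Fix $L$ with $4d_2\int_L^\infty J_2\le\gamma(1-b)$. For large $T_1$, part (d) now gives
\begin{equation}\label{strip}
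v\ge\delta_2\eta\quad\mbox{for }A+2\le z\le A+2+L,
\end{equation}
with $\delta_2>0$ independent of $\ell$ and $T'$.

{\bf Step 2.} A bound behind $h$.

Fix $\lambda_1\in(\lambda_0,\min\{2\lambda_0,\lambda_*\})$. Let $y_0>0$ be the maximum point of $\Phi_0(y):=e^{-\lambda_0y}-e^{-\lambda_1y}$, and put $\Phi(y):=\Phi_0(\max\{y,y_0\})$. Then $\Phi$ is nonincreasing, $\Phi_0\le\Phi\le\min\{1,e^{-\lambda_0y}\}$, and
\[
c\Phi'+\cL_2\Phi+\gamma(1-b)\Phi\ge|E(\lambda_1)|\Phi^2\quad\mbox{in }\R .
\]
For $y\ge y_0$ this follows from $E(\lambda_1)<0=E(\lambda_0)$. For $y<y_0$ it follows from $\cL_2\Phi(y)\ge\cL_2\Phi(y_0)$. Define
\[
\ul v_2:=\delta_3(\Phi(y)+\eta)\one_{\{x\ge0,\ z\le A+2+L\}},
\]
and note that $\Phi(y)\le\eta$ for $z\ge0$. If $\delta_3$ is small, then $\ul v_2\le v$ at $t=T$, for $x\le\sigma t$ (Lemma \ref{cone}), and for $z\ge A+2$ (by \eqref{strip}). In the remaining region, the two cut-offs reduce $\delta_3^{-1}\cL_2\ul v_2$ by at most $2d_2\eta\int_L^\infty J_2+2d_2\int_{\sigma t}^\infty J_2$. Using \eqref{bounds}, we obtain there
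\begin{align*}
&\delta_3^{-1}\big[\partial_t\ul v_2-\cL_2\ul v_2-\gamma\ul v_2(1-\ul v_2-bu)\big]\\
&\qquad\le-|E(\lambda_1)|\Phi^2-\tfrac12\gamma(1-b)\eta+2\gamma\delta_3(\Phi^2+\eta^2)+C(e^{-t}+e^{-\lambda_*\sigma t})\le0,
\end{align*}
provided $T_1$ is large and $\delta_3$ is small. Hence $v\ge\ul v_2$, and we may take $\delta=\delta_3\Phi_0(y_0)$.
\end{proof}

Choosing $\ell=a_*\ln(t/T)$, so that $G\equiv0$, we see that
\begin{equation}\label{behind}
\sup_{t}\,(h-m)<\infty\ \Longrightarrow\ \liminf_{t\to\infty}\min_{0\le x\le m(t)}v(t,x)>0 .
\end{equation}

Our last tool is a dissipation inequality which remains valid at $k=1$.

\begin{lemma}\label{entropy}
Given $\delta\in(0,1)$, there are $\kappa>0$ and a bounded function $Q(t,x)\ge0$ such that, with $\cD:=u^2+(k-1)u+Q$,
\begin{equation}\label{ent}
(u+Q)_t+\kappa\cD\,\one_{\{v\ge\delta\}}\le\one_{(g,h)}\cL_1u+\cL_2Q
\end{equation}
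at all points where $v\ge\delta$ or $u=0$.
\end{lemma}

\begin{proof}
Let $q$ be the convex nonincreasing $C^1$ function which equals $(s-1-\ln s)/(\gamma b)$ on $[\delta,1]$, vanishes on $[1,\infty)$ and is affine on $[0,\delta]$. Put $Q:=q(v)$ and $w:=(1-v)_+$, so that $Q\le Cw^2$. Convexity gives $q'(v)\cL_2v\le\cL_2Q$. Where $u=0$, the reaction terms in $(u+Q)_t$ are nonpositive. Where $v\ge\delta$, they are at most
\[
-u^2+2uw-b^{-1}w^2-(k-1)\delta u .
\]
The quadratic form here is negative definite because $b<1$.
\end{proof}

Let $\chi\ge0$ be a Lipschitz weight with bounded support in $x$, contained in $\{v\ge\delta\}$. Let $\tilde\chi(t,\cdot)\ge0$ be bounded and equal to $\chi(t,\cdot)$ on $[g(t),h(t)]$. Since $\cL_i$ is symmetric, \eqref{ent} gives
\begin{equation}\label{went}
\begin{aligned}
\frac d{dt}\int(u+Q)\chi+\kappa\int\cD\chi&+d_1\int_{\R\setminus(g,h)}\tilde\chi\,J_1*u\\
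&\le\int u(\chi_t+\cL_1\tilde\chi)+\int Q(\chi_t+\cL_2\chi).
\end{aligned}
\end{equation}
Note that $\mu\int_{-\infty}^gJ_1*u=-g'$ and $\mu\int_h^\infty J_1*u=h'$.

\section{Proof of Theorem \ref{th3}, and of Theorem \ref{th1} when $c_1\ne C_2$}

\begin{lemma}\label{trap}
Assume \eqref{J1}, and let $\varphi$ be as in Lemma \ref{cone}. There is $R$, depending on $\varphi$ and on upper bounds for $M$ and $\mu$, such that $v(t_0,\cdot)\ge\varphi(\cdot-x_0)$ and $h(t_0)<x_0-R$ imply $h(t)=o(t)$.
\end{lemma}

\begin{proof}
We always have $h'\le C_0:=\mu M\int_0^\infty K$. By Lemma \ref{cone} and \eqref{J1}, there is a function $\omega(s)$, tending to $0$ as $s\to\infty$, such that
\[
h'(t)\le\omega(t-t_0)\quad\mbox{whenever }x_0\le h(t)\le x_0+\sigma(t-t_0).
\]
Choose $\tau$ with $\omega<\sigma$ on $[\tau,\infty)$, and let $R:=C_0\tau$. Then $h(t_0+\tau)<x_0$, so $h$ never reaches the line $x_0+\sigma(t-t_0)$. At each later time, either $h\le x_0$ or $h'\le\omega(t-t_0)$. Hence $h=o(t)$.
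\end{proof}

Under \eqref{J1}, this has two consequences. By Lemma \ref{cone} there is $T_2$, uniform for bounded $M$ and $\mu$, such that
\begin{equation}\label{open}
h(t)=o(t)\iff h(t)<\sigma t\ \mbox{ for some }t\ge T_2 .
\end{equation}
By \eqref{behind}, taking $x_0=m(t_0)-1$, we also have
\begin{equation}\label{slow}
\sup_t\,(h-m)<\infty\ \mbox{ and }\ \inf_t\,(h-m)=-\infty\ \Longrightarrow\ h(t)=o(t).
\end{equation}

\begin{lemma}\label{vanish}
If $h(t)-g(t)=o(t)$, then $h_\infty-g_\infty<\infty$, $u\to0$ uniformly and $v\to1$ locally uniformly.
\end{lemma}

\begin{proof}
The limits follow from Lemma \ref{cone}. Apply Lemma \ref{entropy} with $\delta=1/2$, and let $\chi:=\min\{1,e^{-\ep(|x|-\sigma t)}\}$. For small $\ep$ we have $\chi_t+\cL_2\chi\le(\sigma\ep+H_2(\ep))\chi\le\kappa\chi$. For large $t$, $\chi=1$ on $[g,h]$ and $v\ge1/2$ for $|x|\le2\sigma t$. Multiplying \eqref{ent} by $\chi$ gives
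\[
\frac d{dt}\int(u+Q)\chi+\frac{d_1}\mu(h'-g')\le\kappa\int_{|x|>2\sigma t}Q\chi\le Ce^{-\ep\sigma t}.
\]
Integration in $t$ shows that $h-g$ is bounded.
\end{proof}

\begin{lemma}\label{positive}
Assume \eqref{J1}. For every large $L$ and every $\tau\ge1$ there is $\delta>0$ such that, if $h'(t_0)\ge c/2$ and $h(t_0)-L>g_0$, then $u\ge\delta$ on $[t_0+1,t_0+\tau]\times[h(t_0)-L,h(t_0)]$.
\end{lemma}

\begin{proof}
Let $I:=[h(t_0)-L,h(t_0)]$. If $\mu M\int_L^\infty K\le c/4$, the equation for $h'$ gives $\int_Iu(t_0,\cdot)\ge c/(2\mu)$. On $I$ we have $u_t\ge\mathcal Ju-Cu$ for $t>t_0$, where $\mathcal Jw:=d_1J_1*(w\one_I)$. Hence $u(t_0+s,\cdot)\ge e^{-Cs}\frac{s^n}{n!}\mathcal J^nu(t_0,\cdot)$ for every $n$. Since $J_1(0)>0$, some power $\mathcal J^n$ has a kernel bounded away from zero on $I\times I$.
\end{proof}

Let $\varphi_0(x):=\frac12(1-|x|/l)_+$, with $l$ from Proposition A.

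\begin{lemma}\label{escape}
Suppose $c<c_1\le\infty$ and $0<s\le1$. There are $R(s)$, $\tau>0$ and $c''>c'>c$ such that, if $u(t_0,\cdot)\ge s\varphi_0(\cdot-x_0)$ with $x_0\ge m(t_0)+R(s)$, then
\begin{equation}\label{band}
u(t_0+n\tau,x)\ge3/4\quad\mbox{for }c'n\tau-l\le x-x_0\le c''n\tau+l,\ n=1,2,\dots
\end{equation}
Moreover, $h(t)/t\to c_1$ and $\liminf_{t\to\infty}t^{-1}\|u(t,\cdot)\|_{L^1}>0$.
\end{lemma}

\begin{proof}
Take any $c<c'<c''<c_1$. By Proposition A there is $\tau$ such that the two solutions with $v\equiv0$ and initial data $s\varphi_0$ and $\varphi_0$ exceed $3/4$ at time $\tau$ for $|x|\le c''\tau+l$. By continuous dependence, this stays true when $f(u)$ is replaced by $u(1-\rho-u)$ with a small $\rho>0$. Let $[-L,L]$ contain the ranges of these modified solutions up to time $\tau$.

By Lemma \ref{upper} and $m'\le c$, we can choose $R(s)$ so that $x_0\ge m(t_0)+R(s)$ implies $kv\le\rho$ on $[t_0,t_0+\tau]\times[x_0-L,\infty)$. Comparison with the modified solution gives \eqref{band} for $n=1$. Every $x_1\in x_0+[c'\tau,c''\tau]$ then satisfies $u(t_0+\tau,\cdot)\ge\varphi_0(\cdot-x_1)$ and $x_1\ge m(t_0+\tau)+R(s)$. So \eqref{band} follows by induction. It implies the lower bound for the mass, since $u_t\ge-Cu$.

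By \eqref{band}, the hypothesis holds again at later times with $s=1$ and with $x_0-m(t_0)$ as large as we wish. We may therefore repeat the argument with $c''$ arbitrarily close to $c_1$. Together with \eqref{bounds}, this gives $h(t)/t\to c_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1} when $c_1\ne C_2$]
If $c_1>c$, take $u_0\ge\varphi_0(\cdot\pm x_0)$ with $x_0$ large, and apply Lemma \ref{escape} and its mirror image. If $c_1<c$, then \eqref{J1} holds, and both fronts are $o(t)$ by \eqref{bounds} and \eqref{slow}. Lemma \ref{vanish} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
If $\sup(h-m)<\infty$, then $h$ is slow or locked, by \eqref{slow}. Otherwise let $t_n$ be the first time at which $h-m=n$. For large $n$ we have $h'(t_n)\ge m'(t_n)\ge c/2$. Lemma \ref{positive} gives $u(t_n+1,\cdot)\ge s\varphi_0(\cdot-h(t_n)+l)$, with $s>0$ independent of $n$. Thus Lemma \ref{escape} applies for large $n$, and $h$ is fast. This also shows that every fast front enjoys all the conclusions of Lemma \ref{escape}.

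Now consider the initial data $u_0=s\varphi_0(\cdot-x_0)$, $0<s\le1$. Fix $x_0$ so large that $h$ is fast for $s=1$ and
\begin{equation}\label{gslow}
g(t)=o(t)\quad\mbox{for all }s\in(0,1].
\end{equation}
This is possible by Lemma \ref{escape} and by the mirror image of Lemma \ref{trap} with $\varphi=v_0$.

The set of $s$ for which $h$ is fast is relatively open. Indeed, \eqref{band} with $n$ large and continuous dependence show that nearby solutions satisfy the hypothesis of Lemma \ref{escape}. The set of $s$ for which $h$ is slow is open by \eqref{open}. It contains all small $s$, because $u\le se^t$ and hence $h(t)\le h_0+Cse^t$. Since $(0,1]$ is connected, some $s$ belongs to neither set. For this $s$ the front $h$ is locked.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The functions $u$, $h$ and $-g$ are nondecreasing in $\mu$. By \eqref{open} and Lemma \ref{vanish}, vanishing occurs exactly when $[g(t),h(t)]\subset(-\sigma t,\sigma t)$ for some $t\ge T_2$. This condition is open in $\mu$, and it holds for small $\mu$ because $h',|g'|\le C\mu$. So the vanishing set is an interval $(0,\mu_*)$. If $C_1\le c$, then $c_1<c$ for every $\mu$, and $\mu_*=\infty$.

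Suppose $C_1>c$. We first note that $h(1)\to\infty$ as $\mu\to\infty$. Otherwise $h(t)$ increases to a finite limit for each $t\le1$. Monotonicity of $u$ in $\mu$ then gives $\liminf_{\mu\to\infty}h'(t)/\mu>0$ for these $t$, and Fatou's lemma gives a contradiction.

Fix $\mu_0$ with $c_1(\mu_0)>c$, and let $R(1)$ be the corresponding constant in Lemma \ref{escape}. There are $x_0\ge m(1)+R(1)$ and $\ep\in(0,1)$ such that $u(1,\cdot)\ge\ep\varphi_0(\cdot-x_0)$ for all large $\mu$. When $\mu\ge\mu_0/\ep$, the modified solutions in the proof of Lemma \ref{escape} remain lower solutions after their densities are multiplied by $\ep$. The same induction then gives $h_\infty=\infty$.
\end{proof}

\section{Proof of Theorem \ref{th1} when $c_1=C_2$}

In this section $c_1=c$, so \eqref{J1} holds. We begin with some properties of the semi-wave.

\begin{lemma}\label{phi}
The derivative $\phi'$ is bounded and negative on $(-\infty,0]$, and $1-\phi\in L^1(-\infty,0)$. If $\ep>0$ and $c\ep+H_1(\ep)<1/2$, then $1-\phi(x)\le Ce^{\ep x}$.
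\end{lemma}

\begin{proof}
By \eqref{sw}, $\phi'$ is bounded and $c\phi'(0^-)=-d_1J_1*\phi(0)<0$. If $\phi'(x)=0$ for some $x<0$, then $\phi''(x)=0$, and differentiating \eqref{sw} gives $J_1*\phi'(x)=0$. This contradicts strict monotonicity. Next, $\|\cL_1\phi\|_{L^1}\le d_1\int|y|J_1(y)dy$, so \eqref{sw} shows that $f(\phi)$ is integrable.

Finally, choose $R$ with $\phi(-R)\ge1/2$, and let $w:=1-\phi-e^{\ep(x+R)}$. Then $w\le0$ for $x\ge-R$, $w(-\infty)=0$, and $cw'+\cL_1w\ge w/2$ for $x<-R$. So $w$ has no positive maximum, and $w\le0$.
\end{proof}

Let $a,c'>0$, and let $F:\R\to[0,1]$ be smooth and nonincreasing with bounded derivative. Define
\[
\Psi(y)=\mathcal R_{a,c'}F(y):=\int_0^\infty e^{-at}(e^{t\cL_1}F)(y+c't)\,dt .
\]
Then $\Psi$ is nonincreasing, Lipschitz and $C^1$, $0\le\Psi\le1/a$, and
\begin{equation}\label{res}
c'\Psi'+\cL_1\Psi-a\Psi=-F .
\end{equation}
Expanding $e^{t\cL_1}$ in convolution powers of $J_1$ and using Tonelli's theorem, we find
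\begin{equation}\label{laplace}
\int_\R\Psi(y)e^{\theta y}dy=\int_\R F(y)e^{\theta y}dy\int_0^\infty e^{(H_1(\theta)-a-c'\theta)t}dt\in[0,\infty].
\end{equation}
Condition {\bf(I)} enters through this identity.

\begin{lemma}\label{survive}
Suppose $H_1(\theta)<1+c\theta$. There is a compact interval $I$ such that, if $x_0$ is large and $\one_{x_0+I}\le u_0\le1$, then $h(t)\ge ct$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We construct barriers for $t\ge T$, where $T$ is large and is chosen last. Write
\[
X(t):=ct-\theta^{-1}\ln t,\qquad z:=x-ct,\qquad y:=x-X(t),
\]
so that $e^{-\lambda_0y}=t^{-3/2}e^{-\lambda_0z}$.

{\bf Step 1.} The rear profile of the invader.

Choose $\beta\in(0,1/2)$ and $c'\in(0,c)$ with $H_1(\theta)<1-2\beta+c'\theta$. Since $H_1(\ep)=O(\ep^2)$, there is $\ep\in(0,\theta)$ with
\[
\lambda_0+\ep<\lambda_*,\qquad H_1(\ep)<c'\ep,\qquad c\ep+H_1(\ep)<1/2 .
\]
Let $F(y):=(1+e^{\lambda_0y})^{-1}$ and $\Psi_1:=\mathcal R_{1-2\beta,c'}F$. Fix $N$ such that $N\Psi_1>1$ wherever $e^{-\ep y}\ge\beta$, and put $\Psi:=\min\{1,e^{-\ep y},N\Psi_1\}$. Then $\Psi=1$ for $y\le0$. By \eqref{laplace}, $\int\Psi e^{\theta y}dy<\infty$, and hence $\Psi\le Ce^{-\theta y}$. For some $\kappa_0>0$,
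\begin{equation}\label{rear}
c'\Psi'+\cL_1\Psi-f(\Psi)\le-\kappa_0(\Psi+e^{-\lambda_0y})\quad\mbox{for }y>0 .
\end{equation}
Indeed, where $\Psi=e^{-\ep y}$ the left side is at most $(H_1(\ep)-c'\ep)e^{-\ep y}$. Where $\Psi=N\Psi_1$ we have $\Psi\le\beta$, and by \eqref{res} the left side is at most $-\beta\Psi-NF$.

{\bf Step 2.} A lower solution for $(u,h)$.

Let $\omega(t):=\int_0^\infty\Psi(\theta^{-1}\ln t-s)K(s)ds$. The substitution $t=e^{\theta y}$ gives
\[
\int_0^\infty\omega(t)dt=\theta\int_\R\Psi(y)e^{\theta y}dy\int_0^\infty K(s)e^{\theta s}ds<\infty .
\]
Choose $R_0$ with $2(1-\phi(-R_0))\le\kappa_0$, and then $B\ge\mu$ with $B\min_{[-R_0,0]}|\phi'|\int_0^\infty K\ge2$. For $R\ge R_0$ define
\[
\ul h(t):=ct+R+B\int_t^\infty\omega,\qquad\ul u:=\big(\phi(x-\ul h(t))-\Psi(y)\big)_+ .
\]
The support of $\ul u(t,\cdot)$ lies in $[X(t),\ul h(t)]$, and
\[
\mu\int\ul u(t,x)K(\ul h-x)dx\ge c-\mu\omega\ge\ul h' .
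\]
We use \eqref{sw}, \eqref{rear}, $X'\ge c'$ and the identity $f(\phi-\Psi)=f(\phi)+f(\Psi)-2(1-\phi)\Psi$. Where $\ul u>0$ they give
\begin{equation}\label{lowu}
\ul u_t-\cL_1\ul u-f(\ul u)+\kappa_0e^{-\lambda_0y}\le-B\omega|\phi'|+[2(1-\phi)-\kappa_0]\Psi\le0 .
\end{equation}
The last inequality is clear for $x\le\ul h-R_0$. For $x>\ul h-R_0$ it holds because $y\ge\theta^{-1}\ln t$, so that $\Psi(y)\int_0^\infty K\le\omega$. By Lemma \ref{phi} we also have, with $C$ independent of $R$,
\begin{equation}\label{deficit}
1-\ul u\le C(e^{\ep(z-R)}+e^{-\theta y}).
\end{equation}

{\bf Step 3.} An upper solution for $v$ in $\{z\le0\}$.

Let $\cN w:=w_t-\cL_2w-\gamma(1-b)w$, so that $\cN e^{-\lambda z}=-E(\lambda)e^{-\lambda z}$. Recall that $E(\lambda_0-\ep)>0=E(\lambda_0)>E(\lambda_0+\ep)$. The function $W_1:=e^{-\lambda_0z}(2-\min\{1,e^{\ep(z-R_1)}\})$ satisfies
\[
\cN W_1\ge e^{-\ep R_1}\big[E(\lambda_0-\ep)e^{-(\lambda_0-\ep)z}-d_2e^{-(\lambda_0-\ep)R_1}\big]\quad\mbox{for }z\le0 .
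\]
Fix $R_1$ large and let $W:=t^{-3/2}W_1+e^{-(\lambda_0+\ep)y}$. Then, for some $\kappa_1>0$,
\[
\cN W\ge\kappa_1e^{-\lambda_0y}(e^{\ep z}+e^{-\ep y})-Ct^{-1}W\quad\mbox{for }z\le0 .
\]
Note that $e^{-\lambda_0y}\le W\le3e^{-\lambda_0y}$ for $y\ge0$, and that $t^{-1}\le e^{-\theta y}$ for $z\le0$. By \eqref{deficit} and $\ep<\theta$, we can fix $R$ and $Y$ so large that
\[
\ul u\ge1/2,\qquad\cN W-\gamma b(1-\ul u)W\ge0\qquad\mbox{for }y\ge Y,\ z\le0 .
\]
For $y\le Y$ the second expression is at least $-CW\ge-C_Ye^{-\lambda_*y}$. Set
\[
\bar v_1:=\delta_0e^{-\lambda_*y}+\delta_1W,\qquad\delta_0:=\kappa_0/(2k),\quad 0<\delta_1\le\delta_0/3 .
\]
For $z\le0$ we have $\gamma(\bar v_1+b\ul u)\ge\kappa_2:=\gamma\min\{\delta_0e^{-\lambda_*Y},b/2\}$. Therefore, for small $\delta_1$ and large $T$,
\[
\partial_t\bar v_1-\cL_2\bar v_1-\gamma\bar v_1(1-\bar v_1-b\ul u)\ge\Big[\delta_0\Big(\kappa_2-\frac{\lambda_*}{\theta t}\Big)-\delta_1C_Y\Big]e^{-\lambda_*y}\ge0\quad\mbox{for }z\le0 .
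\]

{\bf Step 4.} Completion of the proof.

Let $\bar v_2:=\delta_2e^{-\lambda_*z}P^+(t,z)$ and $\bar v:=\min\{M,\bar v_1,\bar v_2\}$. By Lemma \ref{barrier}(c), $\bar v_2<\bar v_1$ for $z\ge0$ if $\delta_2$ is small. Since $\lambda_*/\theta>3/2$, we also have $\bar v_2>M$ for $y\le Y$ if $T$ is large. For $y\ge Y$, parts (a) and (b) of that lemma show that $\bar v_2$ is an upper solution, because $\ul u\ge1/2$ there when $z\le0$. Hence
\[
\bar v_t\ge\cL_2\bar v+\gamma\bar v(1-\bar v-b\ul u)\quad\mbox{for }t\ge T,\ x\in\R .
\]
Moreover $k\bar v\le\kappa_0e^{-\lambda_0y}$ for $y\ge0$. So \eqref{lowu} gives $\ul u_t\le\cL_1\ul u+\ul u(1-\ul u-k\bar v)$ where $\ul u>0$.

Let $I:=[X(T),\ul h(T)]$. Since $\bar v(T,\cdot)=M$ near $-\infty$, we have $v_0\le\bar v(T,\cdot-x_0)$ for large $x_0$. Also $u_0\ge\ul u(T,\cdot-x_0)$. Lemma \ref{cp}(ii), after a translation, gives $h(t)\ge x_0+\ul h(t+T)\ge ct$.
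\end{proof}

\begin{lemma}\label{fail}
If $H_1(\theta)\ge1+c\theta$, then $\limsup_{t\to\infty}h(t)/t<c$ for every $u_0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Two auxiliary functions.

Take $F$ with $F=1$ on $(-\infty,-1]$ and $F=0$ on $[0,\infty)$, and let $\Psi:=\mathcal R_{1,c}F$. Then $0<\Psi\le1$, and \eqref{laplace} gives
\begin{equation}\label{diverge}
\int_0^\infty\Psi(y)e^{\theta y}dy=\infty .
\end{equation}
We claim that
\begin{equation}\label{harnack}
|\Psi'|\le C_0\Psi .
\end{equation}
Fix $a>0$ with $K(2a)>0$. By \eqref{res}, $-c\Psi'+(1+d_1)\Psi\ge d_1J_1*\Psi$. Integrating over $[y,y+a]$ and using monotonicity, we get
\[
C\Psi(y)\ge J_1*\Psi(y+a)\ge K(2a)\Psi(y-a).
\]
Hence $J_1*\Psi(y)\le C\Psi(y-a)\le C\Psi(y)$. Since also $F\le\Psi/\Psi(0)$, \eqref{harnack} follows from \eqref{res}.

Next define
\[
q(t):=\int_0^te^{-(t-s)/4}\big[K(\sigma s)+1-\phi(-\sigma s)\big]ds .
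\]
By \eqref{J1} and Lemma \ref{phi}, $q$ is integrable and tends to $0$. Moreover $q'\ge-q/4$ and, for large $t$,
\begin{equation}\label{q}
q(t)\ge3\max\{K(\sigma t),\ 1-\phi(-\sigma t),\ Me^{-t}\}.
\end{equation}

{\bf Step 2.} Definition of the upper solution.

Fix $B\ge c+1$ with $\phi^2-\phi/4+B|\phi'|\ge1/2$ on $(-\infty,0]$. Choose $T\ge\max\{T_1,2C_0/\theta\}$ so large that $B\int_T^\infty q\le1$ and, for $t\ge T$, \eqref{q} holds, $q\le1$, and $u\le\phi(-1)/2$ for $|x|\le\sigma t$. Choose $R\ge1$ with
\begin{equation}\label{init}
(1+q(T))\,\phi(h(T)-cT-R)>1+Me^{-T}.
\end{equation}
Let $\delta$ be given by Lemma \ref{lower} for $T$ and $R+2$. We shall choose $\ep>0$ small, and then $\kappa\in(0,c/2)$ small. The constants $C$ below depend on neither.

Let $G$ solve
\[
\lambda_0G'=\Big(\frac3{2t}-\lambda_*\kappa\Psi(G+R+1)\Big)_+,\qquad G(T)=0,
\]
and put $\Gamma:=G+R+1$ and $\eta:=\Psi(\Gamma)$. Then \eqref{G} holds with $\ell(t):=\int_T^t\min\{\kappa\eta(s),a_*/s\}ds$. Also $0\le G'\le1/(\theta t)$, so $|\eta'|\le\eta/2$ by \eqref{harnack}. Define
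\begin{gather*}
\bar h(t):=ct+R+\int_T^t(Bq-\kappa\eta),\qquad X:=\bar h-\Gamma,\qquad\psi:=\big(\Psi(x-X)-\eta\big)_+\one_{\{x\ge0\}},\\
U:=(1+q)\phi(x-\bar h),\qquad\bar u:=U-\ep\psi .
\end{gather*}
Then
\begin{equation}\label{geom}
\bar h'\ge\frac c2,\quad\sigma t+1\le\bar h\le ct-\ell+R+1,\quad X\le ct-\ell-G,\quad X'\le c+Bq .
\end{equation}
Since $\psi\le C\min\{1,(\bar h-x)_+\}\le C\phi(x-\bar h)$, we have $\bar u\ge\frac12\phi(x-\bar h)$ for small $\ep$. So $\bar u\ge u$ for $0\le x\le\sigma t$. For $x<0$, \eqref{q} gives $\bar u\ge(1+q)(1-q/3)\ge1+q/3\ge u$. By \eqref{init}, $h\le\bar h$ and $u\le\bar u$ at $t=T$ if $\ep$ is small.

{\bf Step 3.} We show that $h\le\bar h$ for all $t\ge T$.

By continuity, it suffices to prove $h\le\bar h$ on each interval $[T,T']$ on which $h\le\bar h+1$. On such an interval, Lemma \ref{lower} and \eqref{geom} give $v\ge\delta$ for $0\le x\le X$.

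Let $\sigma t\le x<\bar h$. By \eqref{sw} and the choice of $B$,
\[
U_t-\cL_1U-f(U)=q'\phi+(1+q)\big[(Bq-\kappa\eta)|\phi'|+q\phi^2\big]\ge q/2-C\kappa\eta .
\]
We have $\psi\ge\Psi(\cdot-X)-\eta-\one_{\{x<0\}}$ on $\R$, with equality at the point considered. So \eqref{res}, \eqref{q} and \eqref{geom} give
\[
\psi_t-\cL_1\psi+\psi\le F(x-X)+Cq+|\eta'|-\eta+d_1K(\sigma t)\le\one_{\{x\le X\}}+Cq-\eta/2 .
\]
Finally, $f(\bar u)\le f(U)+\ep\psi+2\ep q$. Altogether, for small $\ep$ and then small $\kappa$,
\[
\bar u_t-\cL_1\bar u-f(\bar u)+kv\bar u\ge\Big(\frac12-C\ep\Big)q+\Big(\frac\ep2-C\kappa\Big)\eta+\Big(\frac{\delta\phi(-1)}2-\ep\Big)\one_{\{x\le X\}}\ge0 .
\]

It remains to check the free boundary inequality. Equation \eqref{res} at $\Gamma$ gives $d_1J_1*\Psi(\Gamma)\ge(1+d_1)\eta$. By monotonicity,
\[
\int_0^\infty J_1(r)\Psi(\Gamma-r)dr\ge\Big(\frac12+\frac1{d_1}\Big)\eta .
\]
Fix $a'>0$ with $e^{-C_0a'}(\frac12+\frac1{d_1})>\frac12$. By \eqref{harnack}, $\psi(t,\bar h-s)\ge e^{-C_0a'}\Psi(\Gamma-r)-\eta$ whenever $r-a'\le s\le r\le\bar h$. As $\psi\ge0$ and $\psi=0$ for $x\ge\bar h$, it follows that
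\[
\int_0^\infty\psi(t,\bar h-s)K(s)ds\ge\int_0^{\bar h}J_1(r)\int_{r-a'}^r\psi(t,\bar h-s)\,ds\,dr\ge\kappa_1\eta-a'K(\bar h),
\]
with $\kappa_1>0$ independent of $\ep$ and $\kappa$. Since $K(\bar h)\le q$,
\[
\mu\int_{-\infty}^{\bar h}\bar u(t,x)K(\bar h-x)dx\le c+(c+C\ep)q-\mu\ep\kappa_1\eta\le\bar h' .
\]
Lemma \ref{cp}(i) now gives $h\le\bar h$ on $[T,T']$.

{\bf Step 4.} We show that $G$ is bounded.

By \eqref{G}, $e^{\theta G}=(t/T)e^{-2\lambda_*\ell/3}$. Wherever $G'>0$ we have $\ell'=\kappa\eta$. Therefore
\[
\kappa\Psi(G+R+1)e^{\theta G}G'\le\frac1{\theta T}\,\ell'e^{-2\lambda_*\ell/3}\quad\mbox{for }t\ge T .
\]
The right side is integrable on $[T,\infty)$, so \eqref{diverge} forces $G$ to be bounded. Hence $\inf\eta>0$, and $\limsup\bar h(t)/t<c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1} when $c_1=C_2$]
If {\bf(I)} holds, take $u_0\le1$ equal to $1$ on a long interval centred at the origin. Then apply Lemma \ref{survive}, its mirror image and \eqref{bounds}. If {\bf(I)} fails, both fronts are $o(t)$ by Lemma \ref{fail} and \eqref{slow}, and Lemma \ref{vanish} applies.
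\end{proof}

\section{Proof of Theorem \ref{th2}}

A slow front is pushed by long jumps from the population near the other front. We therefore first estimate the mass behind a locked front. Write $\|u\|_1:=\|u(t,\cdot)\|_{L^1}$.

\begin{lemma}\label{mass}
Assume \eqref{J1}, $g(t)=o(t)$ and $h(t)=m(t)+O(1)$. Then for large $T$,
\[
\int_0^T\|u\|_1dt\le\begin{cases}CT&\mbox{if }k>1,\\CT\ln T&\mbox{if }k=1.\end{cases}
\]
If $k=1$, then also $\liminf_{t\to\infty}\|u\|_1/\ln t>0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} The upper bound.

By \eqref{behind} and its mirror image, $v\ge\delta$ for $|x|\le m(t)$ and $t\ge t_1$, say. We use \eqref{went} with $\chi=\tilde\chi=(m(t)-|x|)_+$. We have $\chi_t+\cL_i\chi\le C$, and $\cL_2\chi\le Ce^{-\lambda_*(|x|-m(t))}$ for $|x|>m(t)$. Hence $\int Q(\chi_t+\cL_2\chi-\kappa\chi)\le C$. With $N:=\int_{t_1}^T\|u\|_1dt$, we get
\[
\int_{t_1}^T\!\!\int\big(u^2+(k-1)u\big)\chi\le C(T+N).
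\]
For $L\ge1$, the set where $u>0$ and $\chi\le L$ has length at most $CL$. If $k>1$, this gives $N\le CLT+CL^{-1}(T+N)$, and we take $L$ large. If $k=1$, we use $u\le\ep u^2\chi+(\ep\chi)^{-1}$ on $\{\chi\ge1\}$. This gives $N\le CT+C\ep(T+N)+C\ep^{-1}T\ln T$, and we take $\ep$ small.

{\bf Step 2.} The lower bound for $k=1$.

Put $s:=m(t)-x$. There is $\tau$ such that every late time interval of length $\tau$ contains a time at which $h'\ge c/2$. By Lemma \ref{positive}, for each large $R$ the function $u$ is bounded away from zero in the strip $R/2\le s\le R$ for large $t$. Define
\[
\ul u:=\ep\Big(\frac1s-\frac8{ct}\Big)_+\one_{\{s\ge R/2\}}\qquad\mbox{for }t\ge T .
\]
For $R$ and $T$ large, its support lies in $(g,h)$. For small $\ep$ we then have $\ul u\le u$ at $t=T$ and for $s\le R$. In the region $R\le s<ct/8$, convexity in $s$, $m'\ge c/2$ and \eqref{bounds} give
\[
\ul u_t\le-\frac{3c\ep}{8s^2},\qquad\cL_1\ul u\ge-\frac{2d_1\ep K(s/2)}s,\qquad\ul u(1-\ul u-v)\ge-\frac{\ep^2}{s^2}-\frac{\ep Me^{-\gamma t}}s .
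\]
By \eqref{J1}, $sK(s)\to0$. So $\ul u$ is a lower solution if $R,T$ are large and $\ep$ is small. Hence $\|u\|_1\ge\ep(\ln t-C)$.
\end{proof}

\begin{lemma}\label{flux}
Let $\Lambda(x)$ be one of the functions $1$, $\ln(e+x)$ and $1+x$, the first being allowed only when $k>1$. Suppose that $g(t)=o(t)$ and
\[
\int_0^\infty x\Lambda(x)J_1(x)dx<\infty,\qquad\int_0^T\|u\|_1dt\le CT\Lambda(T)\quad\mbox{for }T\ge1 .
\]
Then $g_\infty>-\infty$.
\end{lemma}

\begin{proof}
We use \eqref{went} with $\delta=1/2$, recalling that $v\ge1/2$ for $|x|\le2\sigma t$ and large $t$.

{\bf Step 1.} We show that, for large $T$,
\begin{equation}\label{block}
\int_T^{2T}\!\!\int_{|x|\le\sigma t}\cD\,dx\,dt\le C .
\end{equation}
Take a smooth $\zeta(s,\xi)\in[0,1]$ with compact support in $\{1/2<s<3,\ |\xi|<2\sigma s\}$, equal to $1$ on $\{1\le s\le2,\ |\xi|\le\sigma s\}$. Let $\chi=\tilde\chi=\zeta^2(t/T,x/T)$. Since $(u+Q)^2\le C\cD$, we have
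\[
(u+Q)|\chi_t|\le\tfrac\kappa2\cD\chi+CT^{-2}
\]
on the support of $\chi$, whose area is $O(T^2)$. As $J_2$ is even with finite second moment, $\|\cL_2\chi(t,\cdot)\|_{L^1}\le C/T$. As $\Lambda$ is nondecreasing and $\Lambda(x)/x$ is nonincreasing,
\[
|\cL_1\chi|\le C\int_0^\infty J_1(y)\min\{1,y^2/T^2\}dy\le\frac C{T\Lambda(T)}\int_0^\infty y\Lambda(y)J_1(y)dy .
\]
Integrating \eqref{went} over $[T/2,3T]$ gives \eqref{block}.

{\bf Step 2.} A weight on a smaller scale.

Let $\zeta_1$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
r=r(t):=\frac t{\ln^2t},\qquad\tilde\chi:=\zeta_1^2\Big(\frac xr\Big),\qquad\chi:=\tilde\chi\,\zeta_1\Big(-\frac{4x}{\sigma t}\Big).
\]
For large $t$, $\chi$ is supported in $|x|\le\sigma t/2$, $\chi=\tilde\chi$ near $[g,h]$, and $\tilde\chi=1$ on $(-\infty,g]$. So \eqref{went} gives
\begin{equation}\label{final}
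\frac d{dt}\int(u+Q)\chi+\frac{d_1}\mu|g'|\le\int\big[u(\tilde\chi_t+\cL_1\tilde\chi)-\kappa u^2\tilde\chi\big]+\int Q(\chi_t+\cL_2\chi).
\end{equation}
It suffices to bound the right side above by an integrable function of $t$. We estimate integrals over $[T,2T]$, with $T=2^n$, and sum over $n$.

The region $|x|>\sigma t$ contributes at most $d_1K(\sigma t/2)\|u\|_1+Ce^{-\lambda_*\sigma t/2}$. This is integrable, because
\[
\sum_n2^n\Lambda(2^n)K(\sigma2^{n-1})\le C\int_0^\infty y\Lambda(y)J_1(y)dy .
\]
In the region $|x|\le\sigma t$ we use
\[
|\chi_t|+|\tilde\chi_t|+|\cL_1\tilde\chi|+|\cL_2\chi|\le C/r .
\]
By \eqref{block}, the terms with $Q$ contribute at most $C/r(T)$ on $[T,2T]$, which is summable. If $k>1$, the same holds for the terms with $u$, and the proof is complete.

{\bf Step 3.} The terms with $u$ when $k=1$.

Since $|\tilde\chi_t|\le Ct^{-1}\tilde\chi^{1/2}\one_{[r,2r]}$, we have
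\[
\int(u\tilde\chi_t-\kappa u^2\tilde\chi)\le\frac{Cr}{t^2}=\frac C{t\ln^2t},
\]
which is integrable. Next, for $y>0$,
\[
\|\tilde\chi(t,\cdot+y)+\tilde\chi(t,\cdot-y)-2\tilde\chi(t,\cdot)\|_{L^2}\le C\min\{y^2r^{-3/2},y^{1/2}\}.
\]
Put $r_n:=2^n/n^2$. By \eqref{block} and the inequalities of Cauchy-Schwarz and Minkowski,
\[
\int_{2^n}^{2^{n+1}}\!\!\int_{|x|\le\sigma t}u|\cL_1\tilde\chi|\le C\int_0^\infty J_1(y)\,n\min\{y^2/r_n,(yr_n)^{1/2}\}dy .
\]
Split the sum over $n\ge3$ at the first index with $r_n\ge1+y$. This index is $O(\ln(e+y))$, and both parts are dominated by geometric series. Hence
\[
\sum_{n\ge3}n\min\{y^2/r_n,(yr_n)^{1/2}\}\le C(1+y)\ln(e+y).
\]
The right side is integrable against $J_1$, since $\Lambda\not\equiv1$ when $k=1$. Thus \eqref{final} gives $\int^\infty|g'|dt<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
{\bf Necessity.} Suppose $h_\infty=\infty$ and $g_\infty>-\infty$. Then {\bf(I)} holds by Theorem \ref{th1}. The free boundary equations give
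\begin{equation}\label{drag}
-g'\ge\mu K(h-g_\infty)\|u\|_1\ge2K(h-g_\infty)h' .
\end{equation}
Integration yields \eqref{J1}, and so $h(t)=O(t)$. If $c_1=c$, then $H_1(\theta)<\infty$ and all moments of $J_1$ are finite.

Let $c_1>c$. By Theorem \ref{th3} and Lemma \ref{vanish}, $h$ is fast or locked. If it is fast, then $\|u\|_1\ge\delta t$ for large $t$, as noted in the proof of Theorem \ref{th3}. By \eqref{drag}, $\int^\infty tK(Ct)dt<\infty$, so the second moment of $J_1$ is finite. If $h$ is locked and $k=1$, then Lemma \ref{mass} and \eqref{drag} give $\int^\infty K(Ct)\ln t\,dt<\infty$, which is \eqref{moment}. This proves necessity in both (i) and (ii).

{\bf Sufficiency in (ii).} If $c_1>c$, take $u_0=\varphi_0(\cdot-x_0)$. If $c_1=c$, take $u_0=\varphi(\cdot-x_0)$, where $\varphi$ is a fixed admissible function with $\one_I\le\varphi\le1$. For large $x_0$, Lemma \ref{escape} or Lemma \ref{survive} gives $h(t)/t\to c_1$, while the mirror image of Lemma \ref{trap} gives $g(t)=o(t)$. Since $\|u\|_1\le M(h-g)\le C(1+t)$, Lemma \ref{flux} applies with $\Lambda(x)=1+x$.

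{\bf Sufficiency in (i).} If $c_1=c$, then {\bf(I)} makes the second moment finite, and (ii) applies. If $c_1>c$, take the locked solution constructed in the proof of Theorem \ref{th3}. It satisfies \eqref{gslow}. By Lemma \ref{mass}, we can apply Lemma \ref{flux} with $\Lambda=1$ if $k>1$, and with $\Lambda(x)=\ln(e+x)$ if $k=1$. Hence $g_\infty>-\infty$.
\end{proof}

\section{Appendix: comparison principles}

We have used the usual comparison principles for \eqref{P}, for its scalar version and for the system on the whole line; see \cite{CDLL,CLW,DNS2}. We have also used the standard continuous dependence of solutions on data and parameters over bounded time intervals.

Several of our barriers were checked only where the desired order was not already known. This is justified as follows. Let $w$ be the positive part of the difference between a lower and an upper solution. In each application, $w$ is bounded, locally Lipschitz in $t$ and initially zero, and $w_t\le C\sup_xw$ wherever $w>0$. Gronwall's inequality gives $w\equiv0$. The same argument gives the two variants needed in Section 4.

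\begin{lemma}\label{cp}
Assume \eqref{J1}. Let the comparison densities below be nonnegative, bounded, measurable and Lipschitz in $t$ on $[T,T']\times\R$, and let $\bar h,\ul h\in C^1([T,T'])$.

{\rm(i)} Suppose that $\bar h'>0$, $\bar u=0$ for $x\ge\bar h$, and $\bar h'\ge\mu\int\bar u\,K(\bar h-x)dx$. Suppose also that $\bar u_t\ge\cL_1\bar u+\bar u(1-\bar u-kv)$ wherever $x<\bar h$ and $\bar u<u$. If $h\le\bar h$ and $u\le\bar u$ at $t=T$, then the same holds on $[T,T']$.

{\rm(ii)} Suppose that $\ul u$ is Lipschitz in $x$ and supported in $[g(T),\ul h(t)]$, and that $\ul h'\le\mu\int\ul u\,K(\ul h-x)dx$. Suppose also that
\[
\ul u_t\le\cL_1\ul u+\ul u(1-\ul u-k\bar v)\ \mbox{ where }\ul u>0,\qquad\bar v_t\ge\cL_2\bar v+\gamma\bar v(1-\bar v-b\ul u).
\]
If $\ul h\le h$, $\ul u\le u$ and $v\le\bar v$ at $t=T$, then the same holds on $[T,T']$.
\end{lemma}

\begin{proof}
(i) Let $N(t)$ be the supremum of $(h-\bar h)_++\sup_x(u-\bar u)_+$ over $[T,t]$. Since $K$ is nonincreasing, $(h-\bar h)'\le CN$ whenever $h>\bar h$. Thus $(h-\bar h)_+\le C\int_T^tN$. If $\bar h(t)\le x<h(t)$, then $x=h(s)$ for some $s\in[T,t]$, and
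\[
u(t,x)\le C(t-s)\le C(\bar h(t)-\bar h(s))\le C(h(s)-\bar h(s))\le C\int_T^tN .
\]
For $x<\bar h$ we have $(u-\bar u)_t\le CN$ wherever $u>\bar u$. Hence $N\le C\int_T^tN$, and $N\equiv0$.

(ii) Define $N$ in the same way from $(\ul h-h)_+$, $(\ul u-u)_+$ and $(v-\bar v)_+$. If $\ul h>h$, then
\[
\ul h'\le\mu\int_{-\infty}^h\ul u\,K(h-x)dx+C(\ul h-h)\le h'+CN .
\]
For $x\ge h$ we have $\ul u\le C(\ul h-h)_+$. For $x<h$ we have $(\ul u-u)_t\le CN$ wherever $\ul u>u$. Finally, $(v-\bar v)_t\le CN$ wherever $v>\bar v$. Again $N\le C\int_T^tN$, so $N\equiv0$.
\end{proof}

\end{document}
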